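\documentclass[10pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Corners that force inscribed quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q$ be a circular quadrilateral that is not a trapezoid. We determine all angles $\alpha$ for which a single corner of size $\alpha$ forces a Jordan curve with one-sided tangents to inscribe $Q$, whatever its other corners are. We also show that Matschke's criterion for convex curves holds for all such curves, with no condition on their outer angles. For example, every simple polygon without acute inner angles inscribes every circular quadrilateral. For convex curves we find a larger range of forcing angles, and we allow one very sharp corner. The main proof unfolds the corners along logarithmic spirals and counts the resulting copies of $Q$ with signs, after sorting them by a winding number.
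\end{abstract}

\section{Introduction}

Throughout, a Jordan curve is a continuous embedding $\gamma:S^1\to\CC$, traversed counterclockwise. Toeplitz~\cite{Toe} asked in 1911 whether every Jordan curve passes through the four vertices of a square. This is still unknown; see~\cite{Survey} for the history.

One can ask the same for any quadrilateral $Q$. A \emph{copy} of $Q$ is its image under an orientation-preserving similarity. The curve $\gamma$ \emph{inscribes} $Q$ if it contains the vertices of some copy, and it \emph{omits} $Q$ otherwise. Since $\gamma$ may be a circle, $Q$ will always be \emph{circular}, that is, it has a circumcircle.

Makeev~\cite{Mak95} asked whether all circular quadrilaterals can be inscribed. For convex $C^1$ curves this was confirmed by Akopyan and Avvakumov~\cite{AA} and by Matschke~\cite{Mat}, using an area argument of Karasev~\cite{Kar}. Greene and Lobb~\cite{GL} then proved that \emph{every smooth Jordan curve inscribes every circular quadrilateral}. Corners are a real obstruction: Pak~\cite{Pak} observed that suitable thin triangles omit $Q$ unless $Q$ is a trapezoid.

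Two opposite sides of $Q$, extended until they meet, bound a wedge that contains $Q$. Let $0\le\mu\le\lambda<\pi$ be the angles of these two wedges, with angle $0$ for parallel sides. Let $\delta$ be the smallest angle of $Q$. Then $\lambda+\mu=\pi-2\delta$, and $\mu=0$ exactly for trapezoids. The main theorem of~\cite{Mat} says that a convex curve inscribes $Q$ if all its inner angles exceed $\mu$. In~\cite[Section~5.3]{Mat} this is extended, using~\cite{GL}, to piecewise $C^1$ curves whose inner \emph{and outer} angles all exceed $\mu$. To our knowledge this is the best result on curves with corners when $\mu>0$. The recent progress on rough curves concerns rectangles~\cite{AI,GL26} and trapezoids~\cite{Bar}. Two questions remain.

\begin{question}[All corners]
Is the condition on the outer angles needed?
\end{question}

\begin{question}[One corner]
Which corners guarantee an inscribed copy of $Q$ even if the curve has arbitrarily sharp corners elsewhere?
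\end{question}

We answer both for curves with one-sided tangents, in the following sense. Call $\gamma$ \emph{regulated} if, for every $t$, the direction of $\gamma(v)-\gamma(u)$ converges as $u,v\to t$ with $t\le u<v$, and also as $u,v\to t$ with $u<v\le t$. Convex curves and piecewise $C^1$ curves are regulated. Each point $V$ of a regulated curve has an inner angle $\alpha_V\in[0,2\pi]$. The values $0$ and $2\pi$ are allowed; they give \emph{inner} and \emph{outer cusps}.

\begin{theorem}[All corners]\label{thmAll}
A regulated Jordan curve inscribes $Q$ if all its inner angles exceed $\mu$.
\end{theorem}

As $\mu<\pi/2$, a regulated curve with all inner angles at least $\pi/2$ inscribes every circular quadrilateral.

\begin{theorem}[One corner]\label{thmOne}
Suppose that $Q$ is not a trapezoid, and let $\alpha\in[0,2\pi]$. Every regulated Jordan curve having a point of inner angle $\alpha$ inscribes $Q$ if and only if
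\[
\mu<\alpha<\lambda\qquad\text{or}\qquad \alpha>2\pi-\lambda .
\]
\end{theorem}

\paragraph{A refinement for convex curves.}
In the original setting of~\cite{Mat} more is true.

\begin{theorem}[Convex case]\label{thmConvex}
A convex Jordan curve inscribes $Q$ in each of the following cases.
\begin{enumerate}
\item[(a)] Some inner angle $\alpha$ satisfies $\mu<\alpha<\pi-\min(\delta,2\mu)$.
\item[(b)] Exactly one inner angle is at most $\mu$, and this angle is at most $\delta$.
\item[(c)] Exactly one inner angle is at most $\mu$, and $Q$ consists of four vertices of a regular polygon, three of which are consecutive.
\end{enumerate}
If $\mu>0$, neither endpoint of the interval in (a) can be moved outwards.
\end{theorem}

If $\delta\ge\pi/4$, then $\mu\le\delta$. Hence a convex curve with at most one acute angle inscribes every circular quadrilateral whose angles are all at least $\pi/4$.

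\paragraph{Related questions.}
We expect that a convex curve omitting $Q$ always has two inner angles of size at most $\mu$. This would resemble the four-vertex theorem; compare~\cite{Mak05}. We have not proved it: outside case (c), Theorem~\ref{thmConvex} leaves open the case of a single such angle lying in $(\delta,\mu]$. We also do not know whether one such angle can suffice for a non-convex curve to omit $Q$. Our methods need tangents, and they do not decide whether every continuous Jordan curve inscribes every isosceles trapezoid.

\paragraph{Basic ideas and outline.}
Suppose that $\gamma$ omits $Q$. We open each corner to a straight angle by turning one of its branches slowly, over many scales. A copy of $Q$ appears exactly when the opening passes $\lambda$, $\mu$, $2\pi-\lambda$ or $2\pi-\mu$ (Sections~\ref{secLocal} and~\ref{secUnfold}). Copies of the same kind have the same sign. This is our form of Matschke's observation that degenerate side changes all go in one direction. Our case distinction at borderline angles also follows his~\cite[Section~5.3]{Mat}.

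In Section~\ref{secCount} we count the copies by a mapping degree, in the tradition of Schnirelman~\cite{Sch}. The total is zero, and a very sharp corner produces two copies that can cancel. The new point is that at a reflex corner these two copies have different winding numbers, so they can be counted separately, as in Nielsen theory. Section~\ref{secExamples} constructs curves that omit $Q$, and Section~\ref{secConvex} treats convex curves.

\paragraph{Notation.}
The vertices $P_1,\dots,P_4$ of $Q$ are in counterclockwise order, and copies inherit these labels. The letters $a,b,c,d$ denote the sides $P_4P_1$, $P_1P_2$, $P_2P_3$, $P_3P_4$, and also the angles under which these sides are seen from the remaining vertices. Thus $a+b+c+d=\pi$. Our statements are unchanged if we reflect both $Q$ and $\gamma$. After doing so if necessary, and relabeling, we have
\[
\lambda=a-c,\qquad \mu=b-d,\qquad \delta=c+d .
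\]
Asano and Ike~\cite{AI} proved that \emph{every rectifiable Jordan curve inscribes every rectangle}. A regulated curve is a finite union of Lipschitz graphs, hence rectifiable. So we assume from now on that $Q$ is not a rectangle, that is, $\lambda>0$.

\section{Inscribed copies near a corner}\label{secLocal}

Call an arc \emph{$\eta$-straight} if the directions of its chords $\gamma(v)-\gamma(u)$, $u<v$, all lie within $\eta$ of one direction. A triangle with vertices on such an arc has an angle of at most $2\eta$. Put $\eta_0=\frac13\min(c,d)$. Then an $\eta_0$-straight arc contains at most two vertices of a copy of $Q$, or of any quadrilateral of sufficiently close shape. A Jordan curve is \emph{flat} if each of its points has an $\eta_0$-straight neighborhood in it.

An \emph{$\eta$-slow corner} with apex $0$ consists of $0$ and two branches
\[
B^\pm=\{e^{s+ig^\pm(s)}: s\le S\},
\]
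where $g^\pm$ are $\eta$-Lipschitz and the \emph{opening} $g^-(s)-g^+(s)$ lies in $(0,2\pi)$. It is traversed inwards along $B^-$ and then outwards along $B^+$. Given $\eta>0$ and a point $V$ of a regulated curve, the part of the curve in a small disc about $V$ is an $\eta$-slow corner with apex $V$. Its opening tends to $\alpha_V$ as $s\to-\infty$.

The rays that extend the two neighbors of side $a$ form a wedge of angle $\lambda$. Traversed one way, it is a corner of opening $\lambda$ that meets the vertices of $Q$ in counterclockwise order. We call this \emph{position $a$}. Traversed the other way, it has opening $2\pi-\lambda$ and meets them in clockwise order. This is \emph{position $\bar a$}. If $\mu>0$, the neighbors of side $b$ give positions $b$ and $\bar b$ in the same way. We write $\kappa_p$ for the opening of position $p$:
\[
\kappa_a=\lambda,\qquad \kappa_b=\mu,\qquad \kappa_{\bar a}=2\pi-\lambda,\qquad \kappa_{\bar b}=2\pi-\mu .
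\]

\begin{lemma}\label{lemNear}
For every $\nu>0$ there is $\eta>0$ such that each copy inscribed in an $\eta$-slow corner is of one of the following kinds.
\begin{enumerate}
\item It is \emph{near a position} $p$. This means that its vertices lie on the same branches and in the same order as in $p$, that the logarithms of the ratios of their distances from the apex are within $\nu$ of those in $p$, and that the opening is within $\nu$ of $\kappa_p$ over the whole range of these distances.
\item It is \emph{parallel}. This means that $\mu=0$, that side $a$ is a chord of one branch and side $c$ of the other, that its diameter is less than $\nu$ times its distance from the apex, and that the opening there is within $\nu$ of $0$ or $2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\eta\to0$. Normalize them so that the farthest vertex has modulus $1$ and $g^+(0)=0$. Along a subsequence the vertices converge, and the branches converge to two rays from $0$.

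Suppose the limit is a nondegenerate copy. No three of its vertices are collinear, so each ray carries two of them and $0$ is not a vertex. These two pairs are not the diagonals, since their lines meet outside the segments. They are thus opposite sides, and the limit is a position.

Otherwise the diameters tend to $0$. Near the unit circle both branches are $o(1)$-straight and almost radial. So each carries two vertices, and the two pairs span parallel sides. Since $\lambda>0$, these are $a$ and $c$, and $\mu=0$. The branches approach each other, so the opening tends to $0$ or $2\pi$. Both cases contradict the choice of the sequence.
\end{proof}

Near a position $p$, the problem reduces to one scalar equation. Let $X$ and $Y$ be the vertices that lie on $B^+$ in $p$, with $|X|<|Y|$, and let $Z_1,Z_2$ be the other two. Put $u_p=\log|X/Y|$. In a slow corner, place $Y$ and $X$ on $B^+$ at moduli $e^s$ and $e^{s+u}$, with $u$ close to $u_p$, and complete them to a copy. Define
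\[
f_j(s,u)=\arg Z_j-g^-(\log|Z_j|),\qquad j=1,2,
\]
where $\arg Z_j$ is chosen close to $g^+(s)+\kappa_p$. Inscribed copies near $p$ are solutions of $f_1=f_2=0$.

\begin{lemma}\label{lemDefect}
There are $\nu_0,C,L>0$, depending only on $Q$, such that the following holds for all small $\eta$, for $s\le S-L$ and for $|u-u_p|\le\nu_0$. We have $\bigl|\log|Z_j|-s\bigr|\le L$. The equation $f_1=f_2$ has a unique solution $u=u(s)$. The function $D_p(s)=f_1(s,u(s))$ is continuous, and
\begin{equation}\label{eqDefect}
|f_1(s,u)-D_p(s)|\le C\,|f_1(s,u)-f_2(s,u)| .
\end{equation}
\end{lemma}

\begin{proof}
First let $\eta=0$. Changing $u$ then applies a homothety centered at $Y$ to the copy. This moves the line $Z_1Z_2$ parallel to itself with some signed speed $v\neq0$. At $u=u_p$ that line passes through $0$, so $f_1=f_2$ and $\partial_uf_j=v/|Z_j|$. Since $|Z_1|\ne|Z_2|$, the derivative $\partial_u(f_1-f_2)$ does not vanish on some interval $|u-u_p|\le\nu_0$.

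For small $\eta$, the quantities $Z_j/Y$, $f_1-f_2$ and, almost everywhere, $\partial_uf_j$ differ from their values at $\eta=0$ by $O(\eta)$. So $f_1-f_2$ still changes sign, and its slope in $u$ has one sign and is bounded away from $0$. Moreover $f_1$ is uniformly Lipschitz in $u$. All assertions follow.
\end{proof}

Now let $\gamma$ be regulated and omit $Q$. We say that a point $V\in\gamma$ is \emph{beyond} $p$ if $\alpha_V$ and $\pi$ lie on opposite sides of $\kappa_p$. The borderline case $\alpha_V=\kappa_p$ is decided as follows. A zero of $D_p$ would give an inscribed copy, so $D_p$ has constant sign in a slow corner at $V$. We regard $\alpha_V$ as slightly larger than $\kappa_p$ if $D_p<0$, and as slightly smaller if $D_p>0$.

\section{Unfolding the corners}\label{secUnfold}

\begin{proposition}\label{propUnfold}
Let $\gamma$ be regulated and omit $Q$. Let $\Pi$ be a set of positions such that any two of them with equal openings have the same points beyond them. Then there is a flat Jordan curve $\gamma'$ with the following properties.
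\begin{enumerate}
\item Each copy inscribed in $\gamma'$ lies in an $\eta$-slow corner of $\gamma'$ and is near a position or parallel. Here $\nu$ and $\eta$ may be taken as small as we wish. If $\gamma$ has no cusps, there are no parallel copies.
\item For $p\in\Pi$, the inscribed copies near $p$ correspond bijectively to the points of $\gamma$ beyond $p$. Each of them is a nondegenerate solution of $f_1=f_2=0$. Near its four vertices $\gamma'$ is smooth and, as an oriented curve, similar to a model that depends only on $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\gamma$ is regulated, only finitely many points $V_1,\dots,V_n$ satisfy $|\alpha_V-\pi|\ge\eta_0$. They include all points beyond a position. Every other point has an $\eta_0$-straight neighborhood.

Choose $\nu\le\min(\nu_0,\frac13)$ such that distinct numbers among $0$, $\pi$, $2\pi$, the $\kappa_p$ and the $\alpha_{V_i}$ differ by more than $6\nu$. Choose $\eta<\eta_0$ small enough for both lemmas. Take disjoint discs about the $V_i$ in which $\gamma$ is an $(\eta/2)$-slow corner with opening within $\nu/2$ of $\alpha_{V_i}$. Finally, fix a small $\tau\in(0,\eta/4]$ with
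\begin{equation}\label{eqTau}
C(e^{2\tau L}-1)\le\tfrac12 .
\end{equation}
At each $V=V_i$ we change $g^\pm$ on $(-\infty,s_0]$, where $s_0$ is very negative. The corner will remain $\eta$-slow.

\smallskip\noindent\textbf{Step 1. Leaving a borderline angle.}
This step is made only if $\alpha_V$ is the opening of a position. By hypothesis, the functions $D_p$ with $p\in\Pi$ and $\kappa_p=\alpha_V$ all have the same sign. Suppose that they are negative, or that there are none. Add to $g^-$ the function $\psi$ that vanishes for $s\ge s_0$ and is given by
\[
\psi(s)=\min\bigl(3\nu,\ m(e^{\tau(s_0-s)}-1)\bigr)\qquad(s\le s_0),
\]
where $0<m<3\nu$. If the $D_p$ are positive, we subtract $\psi$ instead; that case is symmetric.

We claim that for small $m$ this creates no copy near any $p\in\Pi$. Such a copy would have $\kappa_p=\alpha_V$. It would satisfy $f_j(s,u)=\psi_j$, where $\psi_j=\psi(\log|Z_j|)$ and the $f_j$ refer to the original corner. Since $\log(\psi+m)$ is $\tau$-Lipschitz, \eqref{eqDefect} and~\eqref{eqTau} give
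\[
\psi_1+|D_p(s)|\le C|\psi_1-\psi_2|\le\tfrac12(\psi_1+m),
\qquad\text{so}\qquad \psi_1+2|D_p(s)|\le m .
\]
In particular $\psi_1\le m$, which implies $s\ge s_0-\tau^{-1}\log2-L$. Also $s\le s_0+L$, since otherwise the copy is inscribed in $\gamma$. This compact interval does not depend on $m$, and $D_p$ has no zero in it. Choosing $m$ smaller than the minimum of $2|D_p|$ there proves the claim.

\smallskip\noindent\textbf{Step 2. Turning one branch.}
Choose $s_1\le s_0$. If Step~1 was made, take $s_1$ so small that $\psi(s_1)=3\nu$. The opening at $s_1$ differs by more than $2\nu$ from every $\kappa_p$. For $s\le s_1$ keep $g^+$ constant. As $s$ decreases from $s_1$, let $g^-$ change linearly with slope $\pm\tau$ until the opening is $\pi$, and keep it constant from there on. Doing this at all $V_i$ gives a flat Jordan curve $\gamma'$.

Let $p\in\Pi$. A copy near $p$ cannot have $s_1$ in the range of the logarithms of its moduli. By Step~1 it must therefore lie entirely in the zone where $g^-$ has slope $\pm\tau$. If $V$ is not beyond $p$, the opening stays away from $\kappa_p$ in that zone, and there is no such copy.

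If $V$ is beyond $p$, a similarity brings that zone to the form $g^+=0$, $g^-(s)=\kappa_p\pm\tau s$, where the sign depends only on $p$. This is the model. In it $Z_j=e^s\zeta_j(u)$ with smooth functions $\zeta_j$, and the equations become
\[
\arg\zeta_j(u)=\kappa_p\pm\tau\bigl(s+\log|\zeta_j(u)|\bigr),\qquad j=1,2 .
\]
Their difference does not involve $s$. By the proof of Lemma~\ref{lemDefect} it has a unique root $u=u_p+O(\tau)$, and this root is simple. The first equation then determines $s=O(1)$ linearly. For small $\tau$ this solution lies in the zone and is near $p$. So there is exactly one copy near $p$ at $V$, and it is nondegenerate.

\smallskip\noindent\textbf{Step 3. There are no other copies.}
As $s_0\to-\infty$, the curves $\gamma'$ converge uniformly to $\gamma$, whatever the choices of $m$ and $s_1$. Since $\gamma$ omits $Q$, the diameters of their inscribed copies tend to $0$. Such copies cannot accumulate at a point other than the $V_i$, because it has an $\eta_0$-straight neighborhood that is eventually unchanged. So for very negative $s_0$ every copy lies in one of the discs, and Lemma~\ref{lemNear} applies. The opening comes within $\nu$ of $0$ or $2\pi$ only in a disc about a cusp.
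\end{proof}

\section{Counting copies with signs}\label{secCount}

Let $\Omega$ be the oriented $4$-manifold of cyclically ordered quadruples $(t_1,\dots,t_4)$ of distinct points in $S^1$. For a Jordan curve $\gamma$ put $z_j=\gamma(t_j)$ and
\[
F:\Omega\to\CC^2,\qquad F(t)=\Bigl(\frac{z_3-z_1}{z_2-z_1},\ \frac{z_4-z_1}{z_2-z_1}\Bigr).
\]
Let $q^+$ and $q^-$ be the values of this expression at $(P_1,P_2,P_3,P_4)$ and $(P_4,P_3,P_2,P_1)$. The solutions of $F=q^+$ and $F=q^-$ are the inscribed copies whose vertices $\gamma$ meets in counterclockwise and in clockwise order, respectively.

To sort the clockwise copies, let $z_1,\dots,z_4$ correspond to $P_4,\dots,P_1$, and let $k\in\{a,b\}$. One of the four arcs between the $z_j$ then corresponds to side $k$. Let $z$ be the next of the four points after the endpoint of that arc. Define $w_k:\Omega\to\RR$ as the total change of $\arg(\gamma(\cdot)-z)$ along the arc. This function is continuous, and it varies continuously under isotopies of $\gamma$. At a solution of $F=q^-$ we have $w_k\equiv-k\pmod{2\pi}$, and so $w_k\ne0$.

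\begin{lemma}\label{lemFlat}
A flat Jordan curve $\gamma$ inscribes $Q$, and it satisfies
\[
\deg(F,\Omega,q^+)=0,\qquad \deg(F,\{w_k>0\},q^-)=0 .
\]
\end{lemma}

\begin{proof}
Let $\gamma_r$ be the convolution of $\gamma$ with a nonnegative smooth bump of width $r$ and integral $1$, and put $\gamma_0=\gamma$. Chords of $\gamma_r$ are averages of chords of $\gamma$. Hence there is $\ell>0$ such that, for all small $r$, each parameter interval of length $\ell$ gives an $\eta_0$-straight arc of $\gamma_r$. On such an interval the coordinate along the axis direction is the convolution of a strictly increasing function, so it has positive derivative. Since $\gamma_r\to\gamma$ uniformly, $\gamma_r$ is a smooth Jordan curve for small $r>0$. Continue this family by a smooth isotopy to the unit circle.

In the resulting compact family, all sufficiently short arcs are $\eta_0$-straight. So inscribed quadrilaterals with shape close to $Q$ have diameters, and hence distances between vertices, bounded away from $0$. By~\cite{GL} each $\gamma_r$ with $r>0$ inscribes $Q$. Passing to the limit, so does $\gamma$.

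The same bound shows that both degrees are defined and constant along the family. On the circle there are no clockwise copies, and $q^+$ is a limit of non-circular shapes, which $F$ does not attain. Both degrees therefore vanish.
\end{proof}

Let $\gamma$ be regulated and omit $Q$. Let $n_p$ be the number of its points beyond $p$, with $n_b=n_{\bar b}=0$ if $\mu=0$. Consider a curve $\gamma'$ from Proposition~\ref{propUnfold} and a position $p\in\Pi$. At a copy near $p$, the equation $F=q^\pm$ says that the two points on $B^-$ equal $Z_1$ and $Z_2$. After taking logarithms, the real parts determine the moduli of these points, and the imaginary parts give $f_1=f_2=0$. So the copy has local degree $\sigma_p=\pm1$. This sign is the same at all corners, because $F$ is invariant under similarities and local degrees are invariant under increasing reparametrizations.

\begin{proposition}\label{propCount}
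Let $\gamma$ be regulated and omit $Q$.
\begin{enumerate}
\item We have $n_{\bar a}=n_{\bar b}=0$. In particular $\gamma$ has no outer cusp.
\item Suppose that $\lambda>\mu$. If $\mu=0$, suppose also that $\gamma$ has no inner cusp. Then $n_a=n_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\bar k$ be one of the clockwise positions, and unfold $\gamma$ with $\Pi=\{\bar k\}$. We claim that a clockwise copy in $\gamma'$ has $w_k>0$ if and only if it is near $\bar k$.

If it is near the other clockwise position, or parallel, then side $k$ is a chord of one branch. The corresponding arc is almost straight, so $w_k=-k<0$.

If it is near $\bar k$, let $y_1,y_2\in B^-$ and $y_3,y_4\in B^+$ be its vertices in the order in which the corner passes them. Side $k$ corresponds to the arc from $y_4$ around the rest of $\gamma'$ to $y_1$, and $z=y_2$. Since $\gamma'$ is counterclockwise and smooth at $y_2$, the argument of $\gamma'(\cdot)-y_2$ changes by $\pi$ along the whole curve from $y_2$ back to $y_2$. In the exact position $\bar k$, this argument is constant from $y_1$ to $y_2$. From $y_2$ to $y_4$ it decreases, because the corner turns to the right. For small $\nu$ and $\eta$ the same holds in $\gamma'$ up to a small error. So the remaining arc contributes $w_k>0$, and the claim follows.

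Lemma~\ref{lemFlat} now gives $n_{\bar k}\sigma_{\bar k}=0$.

2. Unfold $\gamma$ with $\Pi$ the set of counterclockwise positions. This is allowed since $\lambda\ne\mu$. There are no parallel copies, as $\mu>0$ or $\gamma$ has no cusps. So Lemma~\ref{lemFlat} gives $n_a\sigma_a+n_b\sigma_b=0$, where the second term is absent if $\mu=0$. Hence $n_a=n_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAll}]
Suppose that $\gamma$ omits $Q$. By hypothesis it has no inner cusp and $n_b=0$. If $\lambda=\mu$, the hypothesis also gives $n_a=0$. By Proposition~\ref{propCount}, all $n_p$ vanish and $\gamma$ has no cusps. We may therefore unfold $\gamma$ with $\Pi$ the set of all positions. The result is a flat curve that omits $Q$, contrary to Lemma~\ref{lemFlat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOne}, sufficiency]
Suppose that $\gamma$ omits $Q$. A point with $\alpha>2\pi-\lambda$ gives $n_{\bar a}>0$. A point with $\mu<\alpha<\lambda$ is beyond $a$ but not beyond $b$, whereas every point beyond $b$ is beyond $a$. So it gives $n_a>n_b$. Both conclusions contradict Proposition~\ref{propCount}.
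\end{proof}

\section{Curves that omit $Q$}\label{secExamples}

Let $\mu>0$. Since $\pi-\lambda>\mu$, the lines through two opposite sides of $Q$ always make an angle of at least $\mu$. The first example below is taken from~\cite{Mat}, and the second is a quantitative form of Pak's.

\begin{lemma}\label{lemExamples}
The following curves omit $Q$: a lens of two congruent circular arcs that meet at an angle $\beta\in(0,\mu]$, and an isosceles triangle with base angles $\beta<\min(\delta/2,\mu)$.
\end{lemma}

\begin{proof}
Suppose a copy is inscribed in the lens. If three vertices lie on one closed arc, then so does the fourth, as $Q$ is circular. So in every case two opposite sides are chords of the arcs. They make an angle less than $\beta\le\mu$, which is impossible.

Suppose a copy is inscribed in the triangle. If one of its sides lies on the base, the opposite side makes an angle of at most $\beta<\mu$ with it. Otherwise three vertices lie on the two legs, and the copy has an exterior angle of at most $2\beta<\delta$. But each exterior angle of $Q$ equals the inner angle at the opposite vertex.
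\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOne}, necessity]
Lenses settle the case $0<\alpha\le\mu$. Let $\alpha=0$ or $\lambda\le\alpha\le2\pi-\lambda$. Start from the lens of angle $\mu/2$. Let $V$ be a tip if $\alpha=0$, and a smooth point otherwise. Write the lens near $V$ as a slow corner, and let $\alpha_0$ be its opening at $s_0$. For $s\le s_0$, keep $g^+$ constant and choose $g^-$ so that the opening is
\[
\alpha+\psi(s),\qquad \psi(s)=(\alpha_0-\alpha)e^{\tau(s-s_0)} .
\]
This gives a piecewise $C^1$ Jordan curve with inner angle $\alpha$ at $V$.

Take $\nu$ small, then $\tau$ small, and then $s_0$ very negative. As in Step~3 of Section~\ref{secUnfold}, any inscribed copy is small. It lies at $V$, since the rest of the lens is unchanged, and so it is near a position $p$. The opening comes within $\nu$ of $\kappa_p$ only if $\alpha=\kappa_p$, and then only for $s<s_0$. There the corner is obtained from the exact wedge of position $p$ by adding $\psi$ to $g^-$. The exact wedge has $D_p=0$. With $\psi_j=\psi(\log|Z_j|)\ne0$, \eqref{eqDefect} and~\eqref{eqTau} give
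\[
|\psi_1|\le C|\psi_1-\psi_2|\le\tfrac12|\psi_1|,
\]
a contradiction.
\end{proof}

\section{Convex curves}\label{secConvex}

Let $\gamma$ bound a convex body $K$, and suppose that it omits $Q$. By Theorem~\ref{thmAll} some inner angle is at most $\mu$. In particular $\mu>0$.

\subsection{Sliding a diagonal}

In this section a \emph{chord} $XY$ is an oriented segment with ends on $\gamma$ that meets $\inter K$. We complete it to the copy with $P_2=X$ and $P_4=Y$. Then $P_1$ lies to the left of the chord, and the triangle $XP_1Y$ has angles $a$ at $X$ and $b$ at $Y$. The vertex $P_3$ lies to the right, and $XP_3Y$ has angles $d$ at $X$ and $c$ at $Y$.

\begin{lemma}\label{lemSlide}
Let the chord $X'Y'$ have the same direction as $XY$ and lie to its right. Let $h$ be the homothety or translation taking $XY$ to $X'Y'$. If $Z\in K$ lies to the left of $XY$, then $h(Z)\in K$. The same holds with left and right exchanged.
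\end{lemma}

\begin{proof}
The segments $ZX'$ and $ZY'$ lie in $K$, so they cross the line $XY$ within the chord. Hence the base angles of the triangle $X'ZY'$ are at least those of $XZY$. It follows that $X'ZY'$ contains $h(Z)$.
\end{proof}

Let $A$ be the set of directions in which some chord has $P_1,P_3\in\inter K$. Let $B$ be the set of directions in which some chord has $P_1,P_3\notin K$. Both sets are open. By Lemma~\ref{lemSlide}, the direction of a chord with $P_1,P_3\in K$ is not in $B$. In particular $A\cap B=\emptyset$.

\begin{lemma}\label{lemExceptional}
Let $\theta\notin A\cup B$. Then the right support line of $K$ with direction $\theta$ meets $K$ in a single point $W$. If $\beta$ is the angle from the incoming tangent at $W$ to $\theta$, then either $\alpha_W\le\mu$, or both $\alpha_W\le\lambda$ and $\beta\ge\pi-a$.
\end{lemma}

\begin{proof}
Let $\rho_1,\rho_3$ be the signed distances of $P_1,P_3$ from $\gamma$, negative inside. On the chords of direction $\theta$ we have $\rho_1\rho_3\le0$, and the two functions have no common zero. So $\rho_1-\rho_3$ has constant sign. There are two cases.

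Suppose that $P_3\in K$ and $P_1\notin\inter K$ for all these chords. Let the chord approach the right support line. Since $P_3\in K$, its length is at most a constant times its distance from that line. So the line meets $K$ in one point $W$. After rescaling, $K$ converges to its tangent cone at $W$. The limit chord cuts from this cone a triangle with angles $\beta$ at $X$ and $\beta'$ at $Y$, where $\beta+\beta'=\pi-\alpha_W$. In the limit $P_3$ lies in the cone and $P_1$ does not lie in its interior. This means that
\[
\beta\ge d,\qquad \beta'\ge c,\qquad\text{and}\qquad \beta\ge\pi-a\ \text{ or }\ \beta'\ge\pi-b .
\]
The first alternative gives $\alpha_W\le a-c=\lambda$, and the second gives $\alpha_W\le b-d=\mu$.

Otherwise $P_1\in K$ and $P_3\notin\inter K$ for all these chords. The same argument at the left support line gives a triangle with base angles $\beta\ge a$ and $\beta'\ge b$, where $\beta\ge\pi-d$ or $\beta'\ge\pi-c$. Then $\beta+\beta'\ge\pi$, which is impossible.
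\end{proof}

\begin{lemma}\label{lemInterval}
Let $V\in\gamma$ have $\alpha_V\le\lambda$, and let $\theta_V$ be the direction of its outgoing tangent. If an interval $(\theta_V,\theta_1]$ lies in $A\cup B$, then it lies in $B$.
\end{lemma}

\begin{proof}
For $\theta$ slightly larger than $\theta_V$, take the chord with $X=V$. The rays from $V$ to $P_3$ and $P_1$ have directions $\theta-d$ and $\theta+a$. Since $d>0$ and $a>\lambda$, both lie outside the tangent cone at $V$. So $\theta\in B$, and the claim follows by connectedness.
\end{proof}

\subsection{Proof of Theorem~\ref{thmConvex}}

We first show that
\begin{equation}\label{eqGap}
\text{no inner angle of $\gamma$ lies in }(\mu,\pi-\delta).
\end{equation}
Suppose that $W$ has such an angle. Turn its incoming tangent by an angle $\beta$ slightly larger than $d$, and call the resulting direction $\theta_1$. With $\beta'=\pi-\alpha_W-\beta$ we have
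\[
d<\beta<\pi-a,\qquad c<\beta'<\pi-b .
\]
So chords of direction $\theta_1$ close to $W$ have $P_1,P_3\in\inter K$, and $\theta_1\in A$. Let $V\ne W$ be the last point before $W$ with $\alpha_V\le\lambda$. It exists because some angle is at most $\mu$. For $\theta\in(\theta_V,\theta_1]$ the right support line touches $\gamma$ only on the arc $(V,W]$. Lemma~\ref{lemExceptional} shows that all these $\theta$ lie in $A\cup B$. By Lemma~\ref{lemInterval} we get $\theta_1\in B$, a contradiction. This proves~\eqref{eqGap}.

For (b) and (c), let $V$ be the only point with $\alpha_V\le\mu$. By~\eqref{eqGap} all other angles are at least $\pi-\delta>\lambda$. The directions whose right support line misses $V$ form an open interval beginning at $\theta_V$. So Lemmas~\ref{lemExceptional} and~\ref{lemInterval} give
\begin{equation}\label{eqB}
\theta\in B\quad\text{whenever the right support line of direction $\theta$ misses $V$.}
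\end{equation}

\paragraph{Case (b).}
Since $\alpha_V\le\delta$, there is a copy with $P_1=V$ whose angle at $P_1$ contains $K$. Let $\theta$ be the direction of its diagonal $P_2P_4$. Then $V$ lies on the left support line. For every chord $XY$ of direction $\theta$, the triangle $XVY$ has angles at least $a$ at $X$ and $b$ at $Y$. So it contains the vertex $P_1$ belonging to this chord. Thus $\theta\notin B$, contrary to~\eqref{eqB}.

\paragraph{Case (c).}
We imitate the proof of the four-vertex theorem by nested inscribed circles; see~\cite{PZ}. Let $M$ be the regular $N$-gon, so that $c=d=\pi/N$. As $\mu>0$, we have $N\ge5$. Consider homothets of $M$ contained in $K$, with vertices $m_j$ numbered counterclockwise. Call two vertices $m_i,m_l\in\gamma$ of such a homothet \emph{admissible} if $2\le l-i<N$ and the closed arc of $\gamma$ from $m_i$ to $m_l$ misses $V$.

Admissible pairs exist. Take a largest homothet in $K$. Its angles $\pi-\delta$ exceed $\alpha_V$, so $V$ is not one of its vertices. Let $m_i$ and $m_l$ be its first and last vertex on $\gamma$ after $V$. By maximality, the outer normals of $K$ at the vertices on $\gamma$ do not lie in an open half-circle. Each is within $\pi/N$ of the corresponding radial direction of the polygon. Hence $(l-i+1)\,2\pi/N\ge\pi$, and $l-i\ge2$.

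Choose an admissible pair with $l-i$ minimal, and suppose that $l-i\ge3$. Slide the chord $m_im_l$ to the right, rescaling the polygon with it. By Lemma~\ref{lemSlide} the vertices on the left stay in $K$. If all vertices on the right stayed in $\inter K$, the chord would shrink to a point $W\ne V$ with
\[
\alpha_W\le\pi-2(l-i-1)\pi/N<\pi-\delta,
\]
contrary to~\eqref{eqGap}. So there is a first moment at which some $m_j$ with $i<j<l$ lies on $\gamma$. Then $m_i,m_j$ or $m_j,m_l$ is admissible, which contradicts minimality.

Thus $l-i=2$. The copy belonging to the chord $m_im_l$ consists of vertices of the polygon, so it lies in $K$. The direction of this chord is therefore not in $B$, although $V$ lies to its left. This contradicts~\eqref{eqB}.

\paragraph{Case (a).}
If $\delta\le2\mu$, the assertion is~\eqref{eqGap}. If $\delta>2\mu$, then by (b) the curve has two inner angles of size at most $\mu$. Its exterior angles add up to at most $2\pi$, so every other inner angle is at least $\pi-2\mu$.

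Finally, the curves of Lemma~\ref{lemExamples} omit $Q$ and realize all inner angles in $(0,\mu]$ and in $(\pi-\min(\delta,2\mu),\pi]$. So the endpoints in (a) are best possible. \qed

\end{document}
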